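# The optimal curvature threshold for second-order regularity in parabolic $p$-Laplace problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianchi and Maz'ya proved that the flux of a solution to the parabolic $p$-Laplace Dirichlet problem lies in $L^2(0,T;W^{1,2}(\Omega))$ if an isocapacitary constant of the boundary curvature is small enough. We show that only the negative part of the mean curvature need be controlled, and that the optimal threshold is $1/(4\sqrt{p-1})$. This holds for $C^1$ domains in every dimension. It also holds for arbitrary planar open sets of finite measure, with curvature measured along smooth exhaustions. Regularity can fail at the threshold. For arbitrary open sets in higher dimensions we obtain a threshold depending only on $n$ and $p$, and show that it must be smaller when $p$ is close to $1$.

## 1. Introduction

The subject of this paper is the problem
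$$
\begin{cases}
u_t-\operatorname{div}A[u]=f&\text{in }\Omega_T=\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=\psi&\text{in }\Omega,
\end{cases}
\qquad A[u]=|\nabla u|^{p-2}\nabla u. \tag{1.1}
$$
The set $\Omega\subset\mathbb R^n$, $n\ge2$, is open and has finite measure, $u$ takes values in $\mathbb R^N$, and
$$f\in L^2(\Omega_T),\qquad \psi\in W^{1,p}_0(\Omega). \tag{1.2}$$

For $N=1$, $p>1$, and for $N\ge2$, $p\ge2$, Cianchi and Maz'ya [10] proved that
$$A[u]\in L^2(0,T;W^{1,2}(\Omega)). \tag{1.3}$$
Their domains are either bounded and convex, or bounded and Lipschitz with $\partial\Omega\in W^{2,1}$ and
$$
\lim_{r\to0^+}\mathcal K_\Omega(r)<c_1,\qquad
\mathcal K_\Omega(r)=\sup_{x\in\partial\Omega}\ \sup_{E\subset\partial\Omega\cap B_r(x)}\frac{\int_E|\mathcal B|\,d\mathcal H^{n-1}}{\operatorname{cap}_{B_1(x)}(E)}. \tag{1.4}
$$
Here $\mathcal B$ is the second fundamental form. The constant $c_1$ is not specified, and depends on $n$, $N$, $p$, and the diameter and Lipschitz constant of $\Omega$.

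Some smallness is necessary in (1.4), so one may ask for the best constant. Put
$$c_p=\frac1{4\sqrt{p-1}},$$
and replace $|\mathcal B|$ by the negative part of the mean curvature. We prove the following.

- In $C^1$ domains, (1.3) holds below the threshold $c_p$ and can fail at it, in every dimension. In particular, the best constant in (1.4) for planar domains is exactly $c_p$.
- In the plane, the same threshold works for arbitrary open sets, with no Lipschitz condition.
- For $n\ge3$, the Lipschitz condition can also be dropped, with a threshold depending only on $n$ and $p$. This threshold cannot be $c_p$ when $p$ is close to $1$.

Systems are covered for $p>4-2\sqrt2$. We do not remove this restriction. Nor do we determine the best constant for Lipschitz domains that are not $C^1$ when $n\ge3$.

For the Laplacian, the threshold phenomenon and the logarithmic domains that exhibit it are due to Maz'ya [13, 14]. No novelty is claimed for the value of the constant in the linear planar $C^1$ case. The elliptic estimates behind [10] are in [8, 9], and were extended to systems with $p>4-2\sqrt2$ in [3]. Further global results appear in [2, 16, 17], and interior $L^q$ estimates in [11]. To our knowledge, the earlier nonlinear results on rough non-convex domains control the whole second fundamental form and do not identify the threshold.

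## 2. Main results

As in [10], a function $u\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$ is an *approximable solution* of (1.1) if the following holds. There are $f_k\in C_0^\infty(\Omega_T)$ and $\psi_k\in C_0^\infty(\Omega)$, tending to $f$ and $\psi$ in $L^1$, whose weak solutions $u_k$ satisfy $u_k\to u$ in $C([0,T];L^1)$ and $(u_k,\nabla u_k)\to(u,\nabla u)$ a.e. The next auxiliary statement makes this notion available for systems.

**Proposition 2.1 [Approximable solutions].** *Let $p>1$ and $N\ge1$, and assume (1.2). Then (1.1) has a unique approximable solution. It belongs to $L^\infty(0,T;W_0^{1,p}(\Omega))$, solves the equation in distributions for a.e. $t$, and for $0\le\tau\le T$ satisfies*
$$
\int_0^\tau\!\!\int_\Omega\big(|u_t|^2+|\operatorname{div}A[u]|^2\big)+\frac2p\|\nabla u(\tau)\|_p^p=\int_0^\tau\!\!\int_\Omega|f|^2+\frac2p\|\nabla\psi\|_p^p. \tag{2.1}
$$

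In the remaining statements we assume that
$$N=1,\ p>1,\qquad\text{or}\qquad N\ge2,\ p>4-2\sqrt2. \tag{2.2}$$
We say that *second-order regularity holds in $\Omega$* if, for all data (1.2), the approximable solution satisfies (1.3) and
$$
\|u_t\|_{L^2(\Omega_T)}+\|A[u]\|_{L^2(0,T;W^{1,2}(\Omega))}\le C\big(\|f\|_{L^2(\Omega_T)}+\|\nabla\psi\|_p^{p/2}\big), \tag{2.3}
$$
with $C$ independent of $f$, $\psi$ and $T$.

Let $H$ be the sum of the principal curvatures, positive for a ball, and let $H^-=\max\{-H,0\}$. We take $|\mathcal B|$ to be the sum of their absolute values. The capacity $\operatorname{cap}_B(E)$ is the infimum of $\int|\nabla w|^2$ over Lipschitz functions $w$, compactly supported in $B$, with $w\ge1$ on $E$. Define $\mathcal K^-_\Omega(r)$ as in (1.4), with $H^-$ in place of $|\mathcal B|$. Thus $\mathcal K_\Omega^-\le\mathcal K_\Omega$.

For $C^1$ domains we can use a weaker condition, in which the mean curvature is only a distribution. Given $x_0\in\partial\Omega$, choose coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_n>\phi(x')\}$, with $\nabla\phi(0)=0$. Put
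$$
\mathcal M\phi=\operatorname{div}\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2}},\qquad [h]^2=\int_{\mathbb R^{n-1}}|\xi|\,|\hat h(\xi)|^2\,d\xi .
$$
The Fourier transform is unitary, so $[h]^2$ is the Dirichlet integral of the harmonic extension of $h$ to a half-space. Let $\Lambda_\Omega(x_0)$ be the infimum of the numbers $\Lambda\ge0$ for which there is a neighbourhood $U$ of $0$ such that
$$\langle\mathcal M\phi,h^2\rangle\ge-\Lambda[h]^2\qquad\text{for all }h\in C_0^\infty(U). \tag{2.4}$$

**Theorem 2.2 [The optimal threshold in $C^1$ domains].** *Let $\Omega$ be a bounded $C^1$ domain in $\mathbb R^n$, $n\ge2$. Second-order regularity holds in $\Omega$ if*
$$\Lambda_\Omega(x_0)<\frac2{\sqrt{p-1}}\qquad\text{for every }x_0\in\partial\Omega. \tag{2.5}$$
*If also $\partial\Omega\in W^{2,1}$, then $\Lambda_\Omega\le8\lim_{r\to0^+}\mathcal K^-_\Omega(r)$. Hence second-order regularity holds whenever*
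$$\lim_{r\to0^+}\mathcal K^-_\Omega(r)<\frac1{4\sqrt{p-1}}. \tag{2.6}$$

A *smooth exhaustion* of an open set $\Omega$ is a sequence of smooth bounded open sets $\Omega_m\subset\Omega$ that eventually contain each compact subset of $\Omega$. Set
$$\kappa(\Omega)=\inf\ \sup_m\mathcal K^-_{\Omega_m}(r),$$
where the infimum is over all smooth exhaustions and all $r\in(0,1)$.

**Theorem 2.3 [Arbitrary open sets].** *Let $\Omega\subset\mathbb R^n$ be an open set of finite measure. Second-order regularity holds in $\Omega$ in each of the following cases:*

*(i) $n=2$ and $\kappa(\Omega)<c_p$;*

*(ii) $n\ge3$ and $\kappa(\Omega)<c(n,p)$, where $c(n,p)>0$ depends only on $n$ and $p$.*

**Theorem 2.4 [Sharpness].** *Property (1.3) fails, for suitable data (1.2), in each of the following:*

*(i) for every $n\ge2$ and $p>1$, a bounded domain with $\partial\Omega\in C^1\cap W^{2,1}$ and*
$$\lim_{r\to0^+}\mathcal K_\Omega(r)=\lim_{r\to0^+}\mathcal K^-_\Omega(r)=c_p;$$

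*(ii) for every $n\ge3$ and $1<p<3/2$, a bounded open set with $\kappa(\Omega)\le5$.*

**Remark 2.5 [Best constants].** By Theorem 2.4(i), equality cannot be allowed in (2.5) or (2.6). Since $W^{2,1}\subset C^1$ in one variable, Theorem 2.2 covers every planar domain with $\partial\Omega\in W^{2,1}$. The best constant in (1.4) for $n=2$ is therefore $c_p$. Theorem 2.4(ii) shows that Theorem 2.3(i) does not extend to $n\ge3$ when $p<1+1/400$.

**Remark 2.6 [Comparison with the earlier hypotheses].** Convex sets have $\kappa(\Omega)=0$, as do increasing unions of smooth bounded mean-convex sets. For Lipschitz domains with $\partial\Omega\in W^{2,1}$, the inner approximations of Antonini [1] bound $\kappa(\Omega)$ by a multiple of $\lim_{r\to0^+}\mathcal K_\Omega(r)$. The factor depends on $n$ and on the diameter and Lipschitz character of $\Omega$. Thus Theorem 2.3 contains both the convex and the capacitary theorems of [10].

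## 3. Proofs

A matrix field $V$ has columns $V_1,\dots,V_n\in\mathbb R^N$. We write $V'=(V_1,\dots,V_{n-1})$, $\nabla'=(\partial_1,\dots,\partial_{n-1})$, and
$$
\mathcal T(V)=\sum_{i,j\le n}\partial_iV_j\cdot\partial_jV_i,\qquad
\mathcal N(V)=\sum_{i,j<n}\big(\partial_iV_j\cdot\partial_jV_i-\partial_iV_i\cdot\partial_jV_j\big).
$$
Balls in $\mathbb R^{n-1}$ are denoted by $B_r'$.

By a *smooth problem* we mean a smooth bounded open set $D$, a function $g\in C_0^\infty(D)$, and the solution $v\in W_0^{1,p}(D)$ of $-\operatorname{div}A=g$, where $A=A[v]$. We use four known facts.

**(a)** One has $v\in C^1(\overline D)$ by [5], and $A\in W^{1,2}(D)$ by [8, 3]. In particular, the rows of $A$ are normal to $\partial D$, and $v$ is smooth in $D\cap\{\nabla v\ne0\}$.

**(b)** Where $\nabla v\ne0$, put $\omega=\nabla v/|\nabla v|$ and $z_j=\sum_i\omega_i\cdot v_{ij}$. Then
$$\partial_jA_i=|\nabla v|^{p-2}\big(v_{ij}+(p-2)\omega_iz_j\big). \tag{3.1}$$
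Hence $|\nabla A|\approx|\nabla v|^{p-2}|\nabla^2v|$ and
$$\mathcal T(A)=|\nabla v|^{2p-4}\big(|\nabla^2v|^2+2(p-2)|z|^2+(p-2)^2|\omega z|^2\big).$$
Under (2.2), the pointwise inequality of [3] gives
$$\mathcal T(A)\ge c_0|\nabla A|^2\quad\text{a.e.},\qquad c_0=c_0(p)>0. \tag{3.2}$$

**(c)** If $V\in W^{1,2}(D)$ has rows normal to $\partial D$, then by [12, Theorem 3.1.1.1]
$$\int_D|\operatorname{div}V|^2=\int_D\mathcal T(V)+\int_{\partial D}H|V|^2\,d\mathcal H^{n-1}. \tag{3.3}$$

**(d)** Suppose that a measure $\mu$ satisfies $\mu(E)\le K\operatorname{cap}_{B_1(x)}(E)$ for compact $E\subset B_r(x)$. Maz'ya's capacitary inequality [15, Chapter 2] gives
$$\int w^2\,d\mu\le4K\int|\nabla w|^2\qquad\text{for }w\in C_0^{0,1}(B_r(x)). \tag{3.4}$$

### Reduction to an elliptic estimate

The first lemma is the truncation argument of [4].

**Lemma 3.1.** *Let $|D|<\infty$, $g\in C_0^\infty(D)$, and let $v\in W_0^{1,p}(D)$ solve $-\operatorname{div}A[v]=g$. With $n'=n/(n-1)$,*
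$$|\{|v|>k\}|\le C\big(k^{1-p}\|g\|_1\big)^{n'},\qquad\|A[v]\|_1\le C\|g\|_1,$$
*where $C$ depends only on $n$, $p$ and an upper bound for $|D|$.*

**Proof.** By scaling, let $\|g\|_1=1$. Testing with $v\min\{1,k/|v|\}$ gives $\int_{\{|v|\le k\}}|\nabla v|^p\le k$. The embedding $W_0^{1,p}\subset L^{pn'}$, applied to $\min\{|v|,k\}$, gives the first bound. Hence
$$|\{|\nabla v|>\lambda\}|\le k\lambda^{-p}+Ck^{-(p-1)n'}.$$
Optimizing in $k$ gives the bound $C\lambda^{-q}$ with $q=\frac{p(p-1)n'}{1+(p-1)n'}>p-1$. The second estimate follows. ∎

**Proof of Proposition 2.1.** Define $J(w)=\frac1p\int|\nabla(\psi+w)|^p$ for $w\in L^2\cap W_0^{1,p}$, and $J=\infty$ elsewhere in $L^2(\Omega)$. This functional is convex and lower semicontinuous, and $J(0)<\infty$.

By [6, Théorème 3.6], the problem $w'+\partial J(w)\ni f$, $w(0)=0$, has a unique solution in $W^{1,2}(0,T;L^2)$. Moreover $J(w)$ is absolutely continuous, with derivative $(f-w',w')$. Hence $u=\psi+w$ solves (1.1) and satisfies (2.1). For smooth data it is the usual weak solution.

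Now let $u_k$ correspond to *any* smooth data with $\varepsilon_k=\|f_k-f\|_1+\|\psi_k-\psi\|_1\to0$. It suffices to prove that $u_k\to u$ in $C([0,T];L^1)$ and $\nabla u_k\to\nabla u$ in measure.

Let $\delta=\min\{p-1,1/(p-1)\}$. Define the bounded $C^1$ function $\varphi$ by $\varphi(s)=s$ on $[0,1]$ and $\varphi'(s)=s^{-1-\delta}$ for $s>1$. For $K\ge1$ put
$$\Psi_K(y)=\int_0^{|y|}K\varphi(s/K)\,ds,\qquad y\in\mathbb R^N .$$
Then $|\nabla\Psi_K|\le CK$ and $\Psi_K(y)\ge\frac12\min\{|y|,|y|^2\}$. The Hessian of $\Psi_K$ is the identity for $|y|\le K$. For $|y|=Ks>K$, its eigenvalues lie in $[s^{-1-\delta},C/s]$. In the latter case, Young's inequality and the choice of $\delta$ give, for all matrices $P,Q$,
$$
\begin{aligned}
(|P|^{p-2}P-|Q|^{p-2}Q)\cdot\nabla^2\Psi_K(y)(P-Q)
&\ge s^{-1-\delta}|P|^p-\tfrac Cs\big(|P|^{p-1}|Q|+|Q|^{p-1}|P|\big)\\
&\ge-C|Q|^p.
\end{aligned}
$$

Put $w_k=u_k-u$, and test the difference of the equations with $\nabla\Psi_K(w_k)$. We obtain
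$$
\sup_t\int_\Omega\Psi_K(w_k)+\iint_{\{|w_k|\le K\}}(A[u_k]-A[u])\cdot\nabla w_k
\le C\iint_{\{|w_k|>K\}}|\nabla u|^p+CK\varepsilon_k. \tag{3.5}
$$
The choice $K=1$ shows that $w_k$ is bounded in $L^\infty(0,T;L^1)$. Next choose $K=K_k\to\infty$ with $K_k\varepsilon_k\to0$. Then $|\{|w_k|>K_k\}|\to0$, so the right-hand side of (3.5) tends to zero. Both convergences follow, the second by strict monotonicity. ∎

**Lemma 3.2.** *Suppose that, for all $g\in C_0^\infty(\Omega)$, the solution $v\in W_0^{1,p}(\Omega)$ of $-\operatorname{div}A[v]=g$ satisfies*
$$\|A[v]\|_{W^{1,2}(\Omega)}\le C\|g\|_2. \tag{3.6}$$
*Then second-order regularity holds in $\Omega$.*

**Proof.** Let $v\in W_0^{1,p}(\Omega)$ be any function with $g=-\operatorname{div}A[v]\in L^2$. Take $g_k\in C_0^\infty(\Omega)$ tending to $g$ in $L^2$, with solutions $v_k$. The stationary version of (3.5) holds for $v_k-v$. By Lemma 3.1, $|\{|v_k-v|>K_k\}|\to0$ whenever $K_k\to\infty$. As above, $\nabla v_k\to\nabla v$ in measure, so (3.6) passes to $v$ by weak compactness.

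Apply this to $u(t)$ for a.e. $t$, integrate in time, and use (2.1). ∎

We shall also use the following observation. Let $\Omega_m$ be a smooth exhaustion and let $g\in C_0^\infty(\Omega)$. The solutions $v_m$ in $\Omega_m$, extended by zero, form a minimizing sequence for $\int_\Omega(|\nabla v|^p/p-g\cdot v)$. By uniform convexity they converge in $W_0^{1,p}(\Omega)$ to the solution in $\Omega$. Therefore uniform $W^{1,2}$ bounds for $A[v_m]$, local or global, pass to the limit.

### Domains of class $C^1$

The next inequality is the source of the factor $\sqrt{p-1}$.

**Lemma 3.3.** *For a smooth problem, let $\vartheta=|A'|/|A|$. For every $\eta\in(0,1)$, in $D\cap\{A\neq0\}$,*
$$
2(\partial_n|A|)^2+\frac2{p-1}\big|\nabla'|A|\big|^2+\mathcal N(A)\le\mathcal T(A)+(C\vartheta+\eta)|\nabla A|^2+\eta^{-1}|\operatorname{div}A|^2, \tag{3.7}
$$
*where $C=C(n,N,p)$.*

**Proof.** Normalize $|\nabla v|=1$ at the point considered. By (3.1), the derivatives in (3.7) are linear in $\nabla^2v$, with coefficients polynomial in $\omega$. The matrix $\omega$ is within $2\vartheta$ of some $w\otimes e_n$ with $|w|=1$. Thus it suffices to treat $\omega=w\otimes e_n$.

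In this case $z_j=w\cdot v_{nj}$ and $\partial_j|A|=(p-1)z_j$. Hence $|\partial_nA_n|\ge|\partial_n|A||$, and for $i<n$
$$\partial_iA_n\cdot\partial_nA_i=|v_{in}|^2+(p-2)z_i^2\ge\frac{(\partial_i|A|)^2}{p-1}.$$
The claim follows from Young's inequality and the identity
$$\mathcal T(A)=\mathcal N(A)+|\operatorname{div}A-\partial_nA_n|^2+|\partial_nA_n|^2+2\sum_{i<n}\partial_iA_n\cdot\partial_nA_i.\qquad∎$$

**Lemma 3.4.** *Let $0\le\Lambda<2/\sqrt{p-1}$. There are $L_0,C>0$, depending only on $n,N,p,\Lambda$, with the following property. Consider a smooth problem with $D\cap B_r(0)=\{x_n>\phi(x')\}\cap B_r(0)$. Assume that $\phi\in C^\infty(\mathbb R^{n-1})$, that $|\nabla\phi|\le L_0$, and that (2.4) holds with $U=B_r'$. Then, for $0\le\xi\in C_0^\infty(B_r(0))$,*
$$\int_D|\nabla(\xi A)|^2\le C\int_D\big(\xi^2|g|^2+|\nabla\xi|^2|A|^2\big). \tag{3.8}$$

**Proof.** Write $L=L_0\le1/2$, $V=\xi A$ and $X=\int|\nabla V|^2$. Let $R$ be the integral on the right of (3.8). By (3.2),
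$$\mathcal T(V)\ge c|\nabla V|^2-C|\nabla\xi|^2|A|^2,\qquad\int|\operatorname{div}V|^2\le2R. \tag{3.9}$$
Set $\vartheta=|V'|/|V|$, with $\vartheta=0$ where $V=0$. Since the rows of $V$ are normal to the boundary, $\vartheta\le L$ on $\partial D$.

*Step 1: almost all the energy lies where $\vartheta$ is small.* For $\sigma\in(0,1)$, put $\chi=(\vartheta^\sigma-L^\sigma)_+$ and $Z_i=\chi V_i$ for $i<n$. Each $Z_i$ is a Lipschitz function of $V$ and vanishes on $\partial D$. Hence $Z_i\in W_0^{1,2}(D)$, and
$$\int(\partial_jZ_i\cdot\partial_iV_j-\partial_iZ_i\cdot\partial_jV_j)=0\qquad(i<j\le n).$$
Since $|V_i|\le\vartheta|V|$ for $i<n$, we have $|\nabla Z_i-\chi\nabla V_i|\le C\sigma\vartheta^\sigma|\nabla V|$. Summing over $i<j$ gives
$$\int\chi\big(\mathcal T(V)-|\operatorname{div}V|^2\big)\le C\sigma\int\vartheta^\sigma|\nabla V|^2 .$$
Now use (3.9) and $\vartheta^\sigma\le\chi+L^\sigma$. Fixing $\sigma=\sigma(n,N,p)$ small, we can absorb the right-hand side and obtain
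$$\int\vartheta|\nabla V|^2\le\int\vartheta^\sigma|\nabla V|^2\le2L^\sigma X+CR. \tag{3.10}$$

*Step 2: a sharp trace inequality.* A tilde will denote composition with $(x',y)\mapsto(x',y+\phi(x'))$, $y>0$. Integration in $x'$ gives $\int\mathcal N(\tilde V)=0$. Therefore $|\int\mathcal N(V)|\le CLX$.

Multiply (3.7) by $\xi^2$ and move $\xi$ inside the derivatives by Young's inequality. Integrating and using (3.10), we find
$$\int\Big(2(\partial_n|V|)^2+\frac2{p-1}\big|\nabla'|V|\big|^2\Big)\le\int\mathcal T(V)+C(L^\sigma+\eta)X+C_\eta R .$$

Let $b=|V|(1-\min\{\vartheta,L\}^2)^{-1/4}$. Then $|\nabla b-\nabla|V||\le CL|\nabla V|$. On the boundary, $b^2=|V|^2\sqrt{1+|\nabla\phi|^2}$. Thus the trace $h=\tilde b(\cdot,0)$ satisfies
$$\int_{\partial D}H|V|^2\,d\mathcal H^{n-1}=\int\mathcal M\phi\,h^2\,dx'\ge-\Lambda[h]^2,$$
where (2.4) extends to $h$ by mollification. The Dirichlet principle, after rescaling $y$ by $\sqrt{p-1}$, gives
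$$
\frac2{\sqrt{p-1}}[h]^2\le\int\Big(2(\partial_y\tilde b)^2+\frac2{p-1}|\nabla'\tilde b|^2\Big)\le\int\mathcal T(V)+C(L^\sigma+\eta)X+C_\eta R .
$$

*Step 3: absorption.* By (3.3), $\int\mathcal T(V)\le2R+\Lambda[h]^2$. Consequently
$$\Big(1-\frac{\Lambda\sqrt{p-1}}2\Big)\int\mathcal T(V)\le C(L^\sigma+\eta)X+C_\eta R .$$
The factor on the left is positive. By (3.9), choosing $L$ and $\eta$ small gives $X\le CR$. ∎

We next show that (2.4) survives mollification with almost the same constant.

**Lemma 3.5.** *Let $\phi$ be $L$-Lipschitz on $\mathbb R^{n-1}$ and satisfy (2.4) with $U=B'_{2r}$. Let $\phi_\varepsilon=\phi*\varrho_\varepsilon$, where $\varrho_\varepsilon$ is a standard even mollifier and $\varepsilon<r/4$. There is $C_*=C_*(n,\Lambda)\ge1$ such that, if $C_*L\le1$, then $\phi_\varepsilon$ satisfies (2.4) in $B_r'$ with constant $\Lambda+C_*L$.*

**Proof.** Put $F(y)=y/\sqrt{1+|y|^2}$, $Y=F(\nabla\phi)$ and $\delta_zw=w(\cdot+z)-w$. The quadratic form
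$$\mathcal Q(w)=\langle\mathcal M\phi,w^2\rangle+\Lambda[w]^2$$
is nonnegative on $W^{1,2}$ functions compactly supported in $B'_{2r}$. Both $\mathcal Q(w)$ and $[w]^2$ are at most $C\|w\|_2\|\nabla w\|_2$.

Fix $h\in C_0^\infty(B_r')$ and put $G=h*\varrho_\varepsilon$. By convexity,
$$\mathcal Q(G)\le\mathcal Q_\varepsilon:=\int\varrho_\varepsilon(y)\,\mathcal Q(h(\cdot+y))\,dy=\int(\mathcal M\phi*\varrho_\varepsilon)h^2+\Lambda[h]^2 .$$
By Plancherel's theorem, $[G]\le[h]$ and
$$\varepsilon^2\|\nabla G\|_2^2+\sup_{|y|\le\varepsilon}\|h(\cdot+y)-G\|_2^2\le C\varepsilon[h]^2. \tag{3.11}$$
We claim that
$$I:=\varepsilon[h]^2+\sup_{|z|\le2\varepsilon}\int G^2|\delta_z\nabla\phi|^2\le C\varepsilon(\mathcal Q_\varepsilon+[h]^2). \tag{3.12}$$

Fix $|z|\le2\varepsilon$, and put
$$S=\delta_{-z}G,\qquad W=G(\delta_z\phi+\delta_{-z}\phi)+2S\,\delta_{-z}\phi .$$
Then $-\delta_{-z}(G^2\delta_z\phi)=GW+S^2\delta_{-z}\phi$. Since $F$ is strongly monotone on the unit ball,
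$$
c\int G^2|\delta_z\nabla\phi|^2\le\langle\mathcal M\phi,GW\rangle+\langle\mathcal M\phi,S^2\delta_{-z}\phi\rangle-2\int G\,\delta_z\phi\;\delta_zY\cdot\nabla G .
$$
By (3.11), the last two terms are bounded by $C\varepsilon[h]^2$ and $C(\varepsilon I)^{1/2}[h]$, respectively.

For the first term, the formula
$$\delta_z\phi+\delta_{-z}\phi=\int_0^1z\cdot(\delta_{sz}\nabla\phi-\delta_{-sz}\nabla\phi)\,ds$$
and (3.11) give $\|W\|_2\le C\varepsilon I^{1/2}$. Direct differentiation gives $\|\nabla W\|_2\le CI^{1/2}$. By the Cauchy–Schwarz inequality for $\mathcal Q$,
$$|\langle\mathcal M\phi,GW\rangle|\le\mathcal Q(G)^{1/2}\mathcal Q(W)^{1/2}+\Lambda[G][W]\le C(\mathcal Q_\varepsilon+[h]^2)^{1/2}(\varepsilon I)^{1/2}.$$
Taking the supremum in $z$ proves (3.12).

Finally, with $P=\nabla\phi_\varepsilon(x)$,
$$(\mathcal M\phi*\varrho_\varepsilon-\mathcal M\phi_\varepsilon)(x)=\int\nabla\varrho_\varepsilon(x-y)\cdot\big(F(\nabla\phi(y))-F(P)-DF(P)(\nabla\phi(y)-P)\big)\,dy .$$
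Since $F$ is odd, $|D^2F|\le CL$ on the ball of radius $L$. Jensen's inequality, (3.11) and (3.12) yield
$$
\int|\mathcal M\phi*\varrho_\varepsilon-\mathcal M\phi_\varepsilon|\,h^2\le\frac{CL}\varepsilon\sup_{|y|\le\varepsilon,\,|z|\le2\varepsilon}\int|\delta_z\nabla\phi|^2h(\cdot+y)^2\le C_*L(\mathcal Q_\varepsilon+[h]^2).
$$
Thus $\int\mathcal M\phi_\varepsilon\,h^2\ge(1-C_*L)\mathcal Q_\varepsilon-(\Lambda+C_*L)[h]^2$. Since $\mathcal Q_\varepsilon\ge0$, the lemma follows. ∎

**Proof of Theorem 2.2.** We verify (3.6). Fix $x_0=0\in\partial\Omega$, and choose $\Lambda$ with $\Lambda_\Omega(x_0)<\Lambda<2/\sqrt{p-1}$. Take $r$ so small that the graph representation and (2.4) hold at radius $2r$. Extend $\phi$ from $B'_{2r}$ to $\mathbb R^{n-1}$ with the same Lipschitz constant $L$. As $L\to0$ with $r$, we may assume by Lemma 3.5 that all $\phi_\varepsilon$ meet the hypotheses of Lemma 3.4, with constants independent of $\varepsilon$.

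Let $d_\varepsilon$ be a mollification of the signed distance to $\partial\Omega$, positive inside. Take $\zeta\in C_0^\infty(B_{2r})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_r$. For regular values $t_\varepsilon\in(\varepsilon,2\varepsilon)$, the sets
$$D_\varepsilon=\{\zeta\,(x_n-\phi_\varepsilon)+(1-\zeta)d_\varepsilon>t_\varepsilon\}$$
form a smooth exhaustion of $\Omega$. In $B_r$ they are the epigraphs of $\phi_\varepsilon+t_\varepsilon$. So (3.8) holds uniformly for the solutions in $D_\varepsilon$.

Let $\xi$ be the $(n+1)$-th power of a cutoff function equal to $1$ on $B_{r/2}$. The inequalities of Hölder and Sobolev give
$$\big\||\nabla\xi|A\big\|_2\le C\|\xi A\|_{2n'}^{\frac n{n+1}}\|A\|_1^{\frac1{n+1}}\le C\|\nabla(\xi A)\|_2^{\frac n{n+1}}\|A\|_1^{\frac1{n+1}} .$$
By Young's inequality and Lemma 3.1, $\|A\|_{W^{1,2}(D_\varepsilon\cap B_{r/2})}\le C\|g\|_2$. This bound passes to $\Omega\cap B_{r/2}$.

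In an interior ball, (3.8) follows directly from (3.3) and (3.9), and the same argument applies. A finite covering of $\overline\Omega$ proves (3.6).

Suppose now that $\partial\Omega\in W^{2,1}$. Let $h\in C_0^\infty(B'_\rho)$ with $\rho<r/8$. Its even harmonic extension to $\mathbb R^n$ has Dirichlet integral $2[h]^2$. Outside $B_{r/4}$ this extension is bounded by $C_r\|h\|_1\le C_r\rho^{n/2}[h]$. Cut it off between $B_{r/4}$ and $B_{r/2}$, and compose with $(x',x_n)\mapsto(x',x_n-\phi(x'))$. Applying (3.4) to the resulting function gives
$$-\langle\mathcal M\phi,h^2\rangle\le8\,\mathcal K^-_\Omega(r)(1+CL)(1+C_r\rho^{n/2})[h]^2 .$$
Let $\rho\to0$ and then $r\to0$ to obtain the stated bound for $\Lambda_\Omega$. ∎

### Arbitrary open sets

The Dirichlet condition itself can replace a cone condition on the domain. Estimates along rays in arbitrary domains were used in [7]. In this subsection, $A$, $|\nabla A|$ and $\mathcal T(A)$ are extended by zero outside $\overline D$.

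Fix a smooth function $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $k_\rho(y)=|y|^{1-n}\zeta(|y|/\rho)$.

**Lemma 3.6.** *For a smooth problem, every $x\in\overline D$ and every $\rho>0$,*
$$|A(x)|\le C(k_\rho*|\nabla A|)(x)+C\rho^{-n}\int_{B_\rho(x)}|A|, \tag{3.13}$$
*with $C=C(n)$. Consequently*
$$\|A\|_2\le C\rho\|\nabla A\|_2+C\rho^{-n/2}\|A\|_1. \tag{3.14}$$

**Proof.** Assume $A(x)\neq0$. Choose a unit vector $w\in\mathbb R^N$ with $|w^TA(x)|\ge|A(x)|/\sqrt n$ and $w\cdot v(x)\ge0$. If $x\in\partial D$, choose its sign so that $w^TA(x)$ points inward.

Let $\theta$ be a unit vector such that $a(s)=w\cdot A(x+s\theta)\theta$ is positive at $s=0$. While $a>0$, the function $w\cdot v$ strictly increases along the ray, so the ray cannot meet $\partial D$. Since $D$ is bounded, $a$ has a first zero $s_0$. Hence
$$a(0)\le\int_0^{s_0}\Big|\frac d{ds}\big(a(s)\zeta(s/\rho)\big)\Big|\,ds .$$
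Integrating over the half-sphere of such directions gives (3.13). Young's convolution inequality gives (3.14). ∎

**Proof of Theorem 2.3.** Consider a smooth problem with $|D|\le|\Omega|$ and $\mathcal K_D^-(r)\le K$, where $K$ is below the relevant threshold. By exhaustion, (3.14) and Lemmas 3.1 and 3.2, it suffices to prove
$$\|\nabla A\|_2\le C(n,N,p,K,r,|\Omega|)\,\|g\|_2 .$$
Let $\mu=H^-\mathcal H^{n-1}|_{\partial D}$. By (3.2) and (3.3),
$$c_0\|\nabla A\|_2^2\le\int\mathcal T(A)\le\|g\|_2^2+\int|A|^2d\mu. \tag{3.15}$$

*Part (ii).* Cover $\partial D$ by balls $B_{r/2}(x_j)$, centred on $\partial D$, whose doubles have bounded overlap. Then (3.4) gives
$$\int w^2d\mu\le C(n)K\big(\|\nabla w\|_2^2+r^{-2}\|w\|_2^2\big)$$
for $w\in C_0^\infty(\mathbb R^n)$, and by density for $w\in W^{1,2}(\mathbb R^n)$. In particular, $\mu(B_r(y))\le C(n,K,r)$ for all $y$.

Apply this inequality to $w=k_r*|\nabla A|$. Since $|\hat k_r(\xi)|\le C(n)\min\{r,|\xi|^{-1}\}$, (3.13) yields
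$$\int|A|^2d\mu\le C(n)K\|\nabla A\|_2^2+C(n,K,r)\|A\|_1^2 .$$
If $C(n)K<c_0$, then (3.15) and Lemma 3.1 finish the proof.

*Part (i).* By (3.15), it suffices to show that, for small $\eta>0$,
$$\int|A|^2d\mu\le\big(4K\sqrt{p-1}+C\eta\big)\int\mathcal T(A)+C_\eta\|g\|_2^2, \tag{3.16}$$
with $C$ independent of $\eta$. Given $\eta$, we choose first $\varepsilon\ll\eta$ and then $\rho\ll r$. The capacity of a disc gives
$$\delta:=\sup_y\mu(B_{8\rho}(y))\le\frac{2\pi K}{\log(1/(16\rho))},$$
so we may require $\delta\le\eta\varepsilon^4$.

For $x\in\partial D$, put
$$E(x)^2=\int_{B_\rho(x)}\big(|\nabla A|^2+\rho^{-2}|A|^2\big),\qquad S=\{x\in\partial D:E(x)<\varepsilon^2|A(x)|\}.$$
Fubini's theorem, (3.14) and Lemma 3.1 give
$$\int_{\partial D\setminus S}|A|^2d\mu\le\varepsilon^{-4}\delta\big(\|\nabla A\|_2^2+\rho^{-2}\|A\|_2^2\big)\le C\eta\|\nabla A\|_2^2+C_\eta\|g\|_2^2. \tag{3.17}$$

*Step 1: rays from points of $S$.* Fix $x\in S$, and use coordinates in which $x=0$ and $e_2$ is the inner normal. Put $t=|A(0)|$ and $\vartheta=|A_1|/|A|$. Call a unit vector $\theta$ *good* if $\theta_2\ge\eta$ and
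$$\int_0^\rho\big(|\nabla A|^2+\rho^{-2}|A|^2\big)(s\theta)\,s\,ds\le\varepsilon^2t^2. \tag{3.18}$$
The directions violating (3.18) have measure at most $\varepsilon^2$.

For good $\theta$, let $s_0\in(0,\rho]$ be maximal such that the open segment from $0$ to $s_0\theta$ lies in
$$D\cap\{|A|>\eta t\}\cap\{\vartheta<\eta/4\}.$$
We claim that $|A(s_0\theta)|=\eta t$. By (3.18) and $\varepsilon\ll\eta$, we have $s_0<\rho$. It remains to show that $s_0\theta\in D$ and $\vartheta(s_0\theta)<\eta/4$.

Write $o(1)$ for quantities tending to zero with $\varepsilon$, uniformly for fixed $\eta,p,N$. Put $P=\nabla v(s_0\theta)$. For $s<s_0$, (3.18) gives
$$|A(s\theta)-A(s_0\theta)|\le(\varepsilon/\eta)\,|A(s_0\theta)|\sqrt{\log(s_0/s)}.$$
The map $A\mapsto\nabla v$ is continuous and homogeneous. Integrating along the segment, we get
$$v(s\theta)=s\big(P\theta+o(1)|P|\big)\qquad\text{for }s_0/2\le s\le s_0 .$$
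Since $|P_1|\le\eta|P|/4$, we have $|P\theta|\ge\eta|P|/2$. Thus $v(s_0\theta)\ne0$, and so $s_0\theta\in D$.

Choose $s\in(s_0/2,s_0)$ such that $A$ is absolutely continuous on the arcs of $D\cap\partial B_s$ and $\int_{\partial B_s}|\nabla A|\le CE(0)$. Let $\Gamma$ be the component of $D\cap\partial B_s$ containing $s\theta$. On $\overline\Gamma$ we have $\nabla v=P+o(1)|P|$, and hence
$$v(y)=Py+o(1)\,s|P|. \tag{3.19}$$

Each $y\in\overline\Gamma$ is joined to $0$ in $\overline D$ by a path of length less than $8s$. A shortest such path is simple and of class $C^{1,1}$. It is straight in $D$, and its curvature equals $H^-$ a.e. on its contact set with $\partial D$. Its total turning is therefore at most $\delta$. Its initial direction has nonnegative second component, so $y_2\ge-8\delta s$.

It follows that $\Gamma$ is a proper arc, with endpoints $s\theta^\pm\in\partial D$ satisfying $\theta_2^\pm\ge-8\delta$. By (3.19),
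$$P_1\theta_1^\pm+P_2\theta_2^\pm=o(1)|P|. \tag{3.20}$$
In particular $|\theta_2^\pm|\le\eta/2<\theta_2$. Since $\Gamma$ contains $s\theta$ and avoids $-se_2$, we may label the endpoints so that $\theta_1^+>\frac12$ and $\theta_1^-<-\frac12$. Eliminating $P_1$ from (3.20) gives
$$\theta_2^+/|\theta_1^+|+\theta_2^-/|\theta_1^-|=o(1).$$
Both summands are at least $-16\delta$, so both are $o(1)$. Now (3.20) gives $|P_1|=o(1)|P|$. This proves the claim.

*Step 2: a pointwise bound.* In the plane $\mathcal N=0$. Define $e\ge0$ by
$$e^2=\tfrac12\big(\mathcal T(A)+C\eta|\nabla A|^2+\eta^{-1}|g|^2\big).$$
This function does not depend on $x$ or on the coordinates. Put $q(\theta)=((p-1)\theta_1^2+\theta_2^2)^{1/2}$. For a suitable $C$, (3.7) gives $|\theta\cdot\nabla|A||\le q(\theta)\,e$ on each segment from Step 1. Thus
$$(1-\eta)t\le q(\theta)\int_0^\rho e(s\theta)\,ds\qquad\text{for good }\theta .$$
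Multiply by $q^{-2}$ and integrate over the good directions. Since $\int_{\theta_2>0}q^{-2}\,d\theta=\pi/\sqrt{p-1}$, we obtain
$$(1-C\eta)|A(x)|\le\int k(x,y)\,e(y)\,dy\qquad(x\in S). \tag{3.21}$$
Here, in the coordinates attached to $x$,
$$k(x,x+s\theta)=\frac{\sqrt{p-1}}{\pi q(\theta)s}\quad\text{if }\theta_2>0,\ s<\rho,$$
and $k=0$ otherwise.

*Step 3: the norm of the kernel.* We have $k(x,y)\le C/|x-y|$ and
$$\int_{|y-x|>s}k(x,y)^2\,dy=\frac{\sqrt{p-1}}\pi\log_+\frac\rho s .$$
Given $x,\bar x\in\partial D$, use the first bound on the discs of radius $|x-\bar x|$ about these points, and Cauchy–Schwarz elsewhere. This gives
$$\int k(x,y)k(\bar x,y)\,dy\le2\sqrt{p-1}\;G(x,\bar x),\qquad G(x,\bar x)=\frac1{2\pi}\log_+\frac{C_1\rho}{|x-\bar x|},$$
with $C_1=C_1(p)$.

Choose functions $\xi_j\ge0$ on $\partial D$, supported in discs $B_{r/2}(x_j)$ with $x_j\in\partial D$, such that
$$\sum_j\xi_j^2=1,\qquad \sum_j|\xi_j(x)-\xi_j(\bar x)|^2\le C|x-\bar x|^2/r^2 .$$
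For small $\rho$, we have $\sum_j\xi_j(x)\xi_j(\bar x)\ge1-\eta$ wherever $G\ne0$. Also, for $x\in B_{r/2}(x_j)$, the kernel $G$ is at most the Green function $G_j$ of $B_r(x_j)$.

The dual form of (3.4) says that $G_j$ has norm at most $4K$ on $L^2(\mu)$. Summing over $j$, we see that $G$ has norm at most $4K/(1-\eta)$. Hence the operator in (3.21), from $L^2(\mathbb R^2)$ to $L^2(\mu)$, has squared norm at most $8K\sqrt{p-1}/(1-\eta)$. Therefore
$$\int_S|A|^2d\mu\le(1+C\eta)\,8K\sqrt{p-1}\int e^2 .$$
Together with (3.17) and (3.2), this is (3.16). ∎

### The examples

**Proof of Theorem 2.4.** It suffices to find a scalar $v\in W_0^{1,p}(\Omega)$ with $\operatorname{div}A[v]\in L^2$ and $\nabla A[v]\notin L^2$. Indeed, by the construction in Proposition 2.1, $u(t)=v$ is the approximable solution with data $f=-\operatorname{div}A[v]$ and $\psi=v$. For systems, add zero components.

*Part (i).* The domain is of the logarithmic type introduced in [13, 14]. Put $a=\sqrt{p-1}$ and $\gamma=1/(2a^2)$. For small $y\in\mathbb R^2$, set
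$$z=y_1+iy_2/a,\qquad\tau=\log(1/|z|),\qquad v=\operatorname{Im}\big(z\,(\log(i/z))^\gamma\big),$$
with $-\pi/2<\arg z<3\pi/2$. The function $v$ is even in $y_1$ and solves $v_{11}+(p-1)v_{22}=0$. Direct differentiation gives
$$|\nabla v|\approx\tau^\gamma,\qquad|v_1|\le C\tau^{\gamma-1},\qquad|\nabla^2v|\approx\tau^{\gamma-1}/|y|.$$
By (3.1),
$$|\nabla A[v]|\approx\frac1{|y|\,\tau^{1/2}},\qquad|\operatorname{div}A[v]|\le\frac C{|y|\,\tau^{3/2}}. \tag{3.22}$$
In a sector at the origin, the second expression is square integrable and the first is not.

Write $s=1/\tau$. The function $v$ is positive between the curve $\arg z=\alpha(s)$ and its mirror image, and vanishes on both, where
$$\alpha+\gamma\arctan\big((\pi/2-\alpha)s\big)=0 .$$
By the implicit function theorem, $\alpha$ is analytic near $0$, with $\alpha(s)=-\gamma\pi s/2+O(s^2)$. The two curves form an even graph $y_2=\phi(y_1)$. For $y_1>0$,
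$$\phi'=a\tan\big(\alpha+\arctan(s^2\alpha')\big),\qquad \frac{dy_1}{ds}=(1+o(1))\frac{y_1}{s^2}.$$
Thus $\phi\in C^1\cap W^{2,1}$ and
$$\phi''(y_1)=-\frac\pi{4a}\,\frac{1+o(1)}{|y_1|\log^2|y_1|}. \tag{3.23}$$

Complete the epigraph near $0$ to a domain $\Sigma\subset B_1$ whose boundary is smooth away from $0$. Glue $v$ to a defining function of $\Sigma$, and perturb it on a compact subset so that all its critical points are nondegenerate. Near such a point $y_0$, we have $|\nabla A[v]|\le C|y-y_0|^{p-2}$, which is square integrable. So $v$ has the required properties in $\Sigma$.

For $n=2$, take $\Omega=\Sigma$. For $n\ge3$, take $\Omega=\{x:(|x'|-4,x_n)\in\Sigma\}$ and rotate $v$ accordingly. The divergence acquires only a term bounded by $C|A[v]|\in L^2$, and the new principal curvatures are bounded.

It remains to estimate $\mathcal K_\Omega$. Let $\varpi(y)=(1+y_1/4)^{n-2}$. Let $E\subset\partial\Sigma$ be compact, with small diameter and length $m>0$. By (3.23),
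$$\int_E|\mathcal B|\,\varpi\,d\mathcal H^1\le\frac{\pi+o(1)}{2a\log(1/m)}\qquad\text{as }m\to0 .$$
Let $U$ be the Green potential in $B_3$ of normalized length on $E$. Then
$$\int|\nabla U|^2\le\sup U\le\frac1{2\pi}\log\frac1m+C .$$

Fix a small $\rho>0$. If $E\subset B_\rho$, then $|\nabla U|\le C_\rho$ outside $B_{2\rho}$. Hence every $w\in C_0^{0,1}(B_3)$ with $w\ge1$ on $E$ satisfies
$$1\le\Big(\int\nabla w\cdot\nabla U\Big)^2\le\Big(\frac{1+C\rho}{2\pi}\log\frac1m+C_\rho\Big)\int\varpi|\nabla w|^2 .$$
Consequently
$$\int_E|\mathcal B|\,\varpi\,d\mathcal H^1\le\Big(\frac1{4a}+C\rho+o(1)\Big)\int\varpi|\nabla w|^2 .$$
This also holds if $E$ avoids $B_{\rho/2}$. In that case the left side is at most $C_\rho m$, while the integral on the right is at least $c/\log(1/m)$.

For $n\ge3$, apply the inequality on each meridian half-plane and integrate over $S^{n-2}$. Since $\rho$ is arbitrary, in every dimension we obtain $\lim_{r\to0^+}\mathcal K_\Omega(r)\le1/(4a)=c_p$. As (1.3) fails, Theorem 2.2 gives $\lim_{r\to0^+}\mathcal K^-_\Omega(r)\ge c_p$. Both limits therefore equal $c_p$.

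*Part (ii).* For $k\ge2$, let $Q_k$ be the cube with centre $2^{-k}e_1$ and side $\ell_k=2^{-k}/(10n)$. Divide it into $M_k$ equal subcubes of side $d_k$, and put $\rho_k=M_k^{-1/(n-2p)}$. As $M_k\to\infty$, both $\rho_k/d_k$ and $M_k\rho_k^{n-2}$ tend to zero.

Obtain $\Omega$ from $B_1$ by removing the origin and the closed ball of radius $\rho_k$ at the centre of each subcube of each $Q_k$.

Start from a radial function equal to $1$ in $B_{1/2}$ and to $0$ on $\partial B_1$, with smooth flux. In each subcube, with $y$ measured from its centre, replace it by the radial function with
$$A[v]=b_k\,\zeta(2|y|/d_k)\,y/|y|^n$$
that equals $0$ for $|y|=\rho_k$ and $1$ for $|y|\ge d_k/2$. Here $\zeta$ is the cutoff fixed before Lemma 3.6, and the boundary values force $b_k\approx\rho_k^{n-p}$. Then
$$\int_{\Omega\cap Q_k}|\nabla v|^p\approx\rho_k^p,\qquad\int_{\Omega\cap Q_k}|\nabla A[v]|^2\approx1,\qquad\int_{\Omega\cap Q_k}|\operatorname{div}A[v]|^2\approx(\rho_k/d_k)^n .$$
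The function $v$ is bounded, and the origin has zero $p$-capacity. Thus $v$ has the required properties if $M_k$ grows fast enough.

The sets $\Omega_m=\Omega\cap\{|x|>\frac34\,2^{-m}\}$ form a smooth exhaustion. On the boundary of a removed ball of radius $\rho$, the measure $H^-\mathcal H^{n-1}$ has Newtonian potential
$$\frac{n-1}{n-2}\min\{1,(\rho/|y|)^{n-2}\}\le2 .$$
At any point $x$, the central ball and the ball in the subcube containing $x$, if there is one, contribute at most $4$ together. The other balls in $Q_k$ contribute at most
$$C\rho_k^{n-2}d_k^{-n}\int_{Q_k}|x-y|^{2-n}\,dy\le CM_k\rho_k^{n-2}\ell_k^{2-n}\le2^{-k}$$
for large $M_k$. The total potential is therefore at most $5$.

A measure with Newtonian potential at most $5$ is bounded by $5$ times the Newtonian capacity, and hence by $5$ times the relative capacity. Thus $\kappa(\Omega)\le5$. ∎
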